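# The Critical Coupling of an Abelian Tensor Group Field Theory at Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the just-renormalizable $U(1)$ tensorial group field theory of rank six with quartic melonic interactions. Its closed melonic equation had been solved only for sufficiently small renormalized coupling $\lambda$. For every renormalized mass $m\le1$ we prove that it has a solution if and only if
$$\frac1{2\lambda}>\frac1{m^4}+\frac{20}{(m^2+2)^2}+\frac{30}{(m^2+4)^2}.$$
As $\lambda$ reaches this threshold, the propagator vanishes linearly on all but 141 modes. For arbitrary mass we find the largest coupling up to an absolute constant factor. Every solution, however strongly coupled, obeys an exact sum rule and is asymptotically free, with inverse propagator of order $p^2(\log|p|)^{6/7}$. For small mass the solution is unique on the whole range of couplings.

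## 1. Introduction

Tensorial group field theories (TGFTs) are field theories on several copies of a Lie group whose Feynman graphs encode discrete geometries. Several of them are renormalizable and asymptotically free. Their effective coupling therefore grows towards the infrared, and one would like to know what happens once it is no longer small.

A basic example with closure constraint is the quartic melonic model on $U(1)^6$. It is just-renormalizable [2] and perturbatively asymptotically free [3]. All its divergent graphs are melonic, and their sum obeys a closed equation. Lahoche, Oriti and Rivasseau [1] obtained a unique solution of this equation from a convergent effective expansion, for $0\le\lambda<K^{-1}$ with an unspecified constant $K$. They suggested that singularities appear at larger coupling and left the question open.

Larger couplings in this model have since been explored with approximations of the functional renormalization group [4, 5]. The constructive results of [6] concern its versions of rank three and four. Without closure constraint, closed equations were studied in [7], a rank three model was solved in [8], and the melonic flow in rank five was analysed at small coupling in [9]. For the Grosse–Wulkenhaar matrix model there is an existence proof by a fixed point theorem [10] and an exact solution [11]. We know of no earlier theorem on the equation of [1] beyond small coupling.

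In this paper we find the exact range of couplings for $m\le1$, and the range up to an absolute factor for all $m$. We use no expansion in the coupling. An upper bound on a renormalized coupling is familiar from large $N$ vector models and from [12]. The main task is the converse: to remove the cutoff at *every* coupling below the bound. We do this with Brouwer's theorem. The required a priori estimate comes from a universal bound on the fourth difference of a fivefold convolution, which we prove with the antichain argument of Erdős [13].

Section 2 defines the equation and states the results. Section 3 contains the convolution bounds. Section 4 derives the ultraviolet flow of an arbitrary solution. Section 5 proves existence and unicity, and Section 6 treats the maximal coupling.

## 2. The Model

### 2.1 Bare equations

The closure constraint confines the Fourier modes to $\mathcal P=\{p\in\mathbb Z^6:\sum_cp_c=0\}$. With the cutoff $|p_c|\le N$, the action is
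$$S=\sum_{p\in\mathcal P}(Z_0p^2+m_0^2)|\phi_p|^2+\lambda_0\sum_{c=1}^6\sum_k\Big(\sum_{p_c=k}|\phi_p|^2\Big)^2 .$$
The melonic two-point function satisfies [1]
$$G(p)^{-1}=Z_0p^2+m_0^2+2\lambda_0\sum_cT(p_c),\qquad T(k)=\sum_{p_1=k}G(p).\tag{2.1}$$
The monocolor four-point function at strand momentum $k$ is a geometric series of dressed bubbles (see [14]). It defines a coupling $\lambda(k)$ by
$$\frac1{2\lambda(k)}=\frac1{2\lambda_0}+B(k),\qquad B(k)=\sum_{p_1=k}G(p)^2.\tag{2.2}$$

We write
$$G(p)^{-1}=\Omega_p=m^2+\sum_cE(p_c),$$
with $E$ even and $m>0$, and impose the renormalization conditions
$$E(0)=0,\qquad E(1)=1,\qquad\lambda(0)=\lambda>0 .$$
The second condition is the lattice form of the derivative condition of [1], where the derivative requires an interpolation between integer momenta. Another choice would rescale the field and leave $\lambda/m^4$ unchanged.

Put $u=1/(2\lambda)$, $u_0=1/(2\lambda_0)$, $B=B(0)$ and $y=T(0)-T(1)$. Then $Z_0=1+2\lambda_0y$ and $m_0^2=m^2-12\lambda_0T(0)$, and the bare equations become
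$$u_0\,(E(k)-k^2)=Q(k):=T(k)-T(0)+k^2y,\qquad u_0=u-B.\tag{2.3}$$
We encode the cutoff by setting $E(k)=\infty$ for $|k|>N$.

### 2.2 The renormalized equation

For a Schwinger parameter $\alpha>0$ let
$$w(k)=e^{-\alpha E(k)},\qquad f=w^{*5},\qquad\langle X\rangle=\int_0^\infty e^{-\alpha m^2}X\,d\alpha .$$
We abbreviate $r=e^{-\alpha}$ and $s=e^{-\alpha\mu}$, and set $T(k,\mu)=\langle sf(k)\rangle$. Then $T(k)=T(k,E(k))$ and $B=\langle\alpha f(0)\rangle$. Equation (2.3) reads $H_k(E(k))=0$, where
$$H_k(\mu)=u(\mu-k^2)-\big\langle sf(k)-f(0)+k^2(f(0)-rf(1))+\alpha(\mu-k^2)f(0)\big\rangle.\tag{2.4}$$
We write $H_k(\mu;E)$ when the dependence on $E$ matters. With a cutoff,
$$H_k(\mu)=(u-B)(\mu-k^2)-T(k,\mu)+T(0)-k^2y,\tag{2.5}$$
and (2.2) becomes $\lambda(k)=1/(2H_k'(E(k)))$. We keep this formula as the definition of $\lambda(k)$ without cutoff.

The last term in (2.4) is the counterterm of the four-point subgraphs. It belongs to the forest formula of [1], but is missing from the renormalized equation displayed there. Without it the second order in $\lambda$ diverges.

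**Definition.** A *solution* is an even function $E:\mathbb Z\to[0,\infty)$, nondecreasing on $\mathbb N$, such that $E(0)=0$, $E(1)=1$, $\inf_{k\ge1}E(k)/k^2>0$, and $H_k(E(k))=0$ for all $k\ge1$.

We show in Section 3 that (2.4) converges absolutely for such functions. We put $z(k)=E(k)/k^2$.

### 2.3 Results

Define $\kappa=m^2/(1+m^2)$ and
$$u_c=\frac1{2\lambda_c}=\frac1{m^4}+\frac{20}{(m^2+2)^2}+\frac{30}{(m^2+4)^2},$$
$$T_*=\frac1{m^2}+\frac{20}{m^2+2}+\frac{30}{m^2+4},\qquad y_*=\frac1{m^2}+\frac{15}{m^2+2}-\frac{10}{m^2+6}.$$

**Theorem 1 (critical coupling).** *Let $0<m\le1$.*

*(a) A solution exists if and only if $\lambda<\lambda_c$. In that case there is one which is the pointwise limit, along a sequence of cutoffs, of solutions of (2.3) with the same $m,\lambda$ and with $\lambda_0,Z_0>0$.*

*(b) As $\lambda\uparrow\lambda_c$, any family of solutions satisfies*
$$(u-u_c)\,E(k)\longrightarrow y_*k^2-T_*>0\qquad(|k|\ge2).$$

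For example, $\lambda_c=45/398$ at $m=1$. By (b), $G(p)$ vanishes linearly in $\lambda_c-\lambda$ unless $p$ is one of the 141 modes with components in $\{0,\pm1\}$.

**Theorem 2 (all masses).** *Let $m>0$.*

*(a) If $\lambda\le\kappa^2/48$ there is a solution, which is a limit as in Theorem 1(a).*

*(b) If $\lambda\ge\lambda_c$ or $\lambda\ge7000\,\kappa^2$ there is no solution.*

*(c) There is an absolute constant $K$ such that there is at most one solution when $\lambda\le\kappa/K$. In particular, for $m$ below an absolute constant, there is exactly one solution for each $\lambda\in(0,\lambda_c)$.*

**Theorem 3 (sum rule and ultraviolet behaviour).** *Every solution satisfies*
$$\sum_{p_1=0}G(p)^2=\frac1{2\lambda}.$$
*Moreover there is $C>0$ such that, as $k\to\infty$,*
$$E(k)\sim Ck^2(\log k)^{6/7},\qquad\frac{\lambda(k)}{z(k)^2}\sim\frac{5\sqrt5}{28\pi^2\log k}.$$

## 3. Uniform Bounds

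### 3.1 Fivefold convolutions

Put $M=f(0)-f(1)$ and $R(k)=f(k)-f(0)+k^2M$. The letter $K$ denotes positive constants which may change from line to line.

**Lemma 1.** *Let $w\ge0$ be even, summable and nonincreasing on $\mathbb N$, with $w(0)=1$. Then $f=w^{*5}$ is even and nonincreasing on $\mathbb N$, and for $k\ge1$*
$$-\tfrac16k^2(k^2-1)\le R(k)\le\tfrac14k^2(k^2-1),\tag{3.1}$$
$$f(k)-f(k+1)\le(2k+1)\big(M+\tfrac13k(k+1)\big),\tag{3.2}$$
$$f(0)\le\|w\|_1^4,\qquad K^{-1}k^2w(k)^5\le M\le2\|w\|_1^2.\tag{3.3}$$
*If $\tilde w$ is a second such function and $W=\max(\|w\|_1,\|\tilde w\|_1)$, then*
$$\begin{gathered}|f(0)-\tilde f(0)|\le5W^3\|w-\tilde w\|_1,\qquad|M-\tilde M|\le10W\|w-\tilde w\|_1,\\ |R(k)-\tilde R(k)|\le4k^4\|w-\tilde w\|_\infty.\end{gathered}\tag{3.4}$$

**Proof.** Let $\mathbf 1_L$ be the indicator of $[-L,L]\cap\mathbb Z$. Then $w=\mathbb E\,\mathbf 1_L$ for a random integer $L$ with $\mathbb P(L\ge k)=w(k)$. Hence $f=\mathbb E\,\mathbf 1_{L_1}*\dots*\mathbf 1_{L_5}$ with independent copies $L_i$. The Clebsch–Gordan rule
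$$\mathbf 1_a*\mathbf 1_b=\sum_{i=|a-b|}^{a+b}\mathbf 1_i$$
shows that $f$ is even and nonincreasing.

Let $\Delta$ be the discrete Laplacian. We claim that
$$-4\le\Delta^2f\le6 .$$
Fix the $L_i$, labelled so that $L_5$ is the smallest, and put $n_i=2L_i+1$. Apply one finite difference to each of the first four factors. The value of $\Delta^2$ at a given point is then $\sum(-1)^{|S|}$, summed over the sets $S\subset\{1,2,3,4\}$ for which $\sum_{i\in S}n_i$ lies in a certain interval of $n_5$ consecutive integers.

No such set contains another, since their sums would differ by at least $n_5$. By Sperner's theorem there are at most six of them. At most four have odd cardinality, because the odd sets split into the four chains $\{i\}\subset\{i,i+1,i+2\}$, with indices modulo 4. This proves the claim.

If $h$ is even, $h(0)=h(1)=0$ and $\Delta^2h\ge0$, then $\Delta h\ge0$, so $h$ is nonnegative and nondecreasing on $\mathbb N$. The polynomial $P=k^2(k^2-1)/24$ satisfies $\Delta^2P=1$. Taking $h=R+4P$ and $h=6P-R$ gives (3.1) and (3.2).

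The upper bounds in (3.3) follow from Young's inequality, $M=-\frac12\Delta f(0)$ and $\|\nabla w\|_1=2$. The same argument gives (3.4), applied to
$$f-\tilde f=(w-\tilde w)*\sum_{j=0}^4w^{*j}*\tilde w^{*(4-j)}.$$
For the last bound in (3.4) it yields $|\Delta^2(f-\tilde f)|\le80\|w-\tilde w\|_\infty$, and we compare with $P$.

Finally, $M$ is the expected number of pairs $(i,j)$ such that $(L_1,L_2,i)$, $(L_3,L_4,j)$ and $(i,j,L_5)$ satisfy the triangle inequalities. Any three integers in $[a,2a]$ satisfy them, so $M\ge a^2\,\mathbb P(a\le L\le2a)^5$. Summing over $a=2^nk$ gives $w(k)\le K(M/k^2)^{1/5}$. □

### 3.2 Convergence and mode counting

Let $\sum'$ denote the sum over $p\in\mathcal P$ with $p_1=0$. Substituting $f(k)=f(0)-k^2M+R(k)$ in (2.4) gives
$$H_k(\mu)=\mu U(\mu)-k^2Y(\mu)-\langle sR(k)\rangle,\tag{3.5}$$
where
$$U(\mu)=u-\frac{\langle(s-1+\alpha\mu)f(0)\rangle}\mu=u-\sum\nolimits'\frac\mu{\Omega^2(\Omega+\mu)},$$
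$$Y(\mu)=U(1)+\langle(r-s)M\rangle .$$
If $E(k)\ge k^2/K$, then $\|w\|_1\le K(1+\alpha^{-1/2})$. By Lemma 1 the integrands are then $O(1+\alpha^2)$, locally uniformly in $\mu$. So $H_k$ is well defined. Under a common lower bound on $E$, it is jointly continuous in $\mu$ and in $E$ for pointwise convergence, infinite values of $E$ included.

Let $A_n(k)$ be the number of $q\in[-n,n]^5\cap\mathbb Z^5$ with $\sum q_i=k$. Inclusion–exclusion gives
$$\begin{gathered}A_n(0)=\frac{115(2n+1)^4+50(2n+1)^2+27}{192},\\ A_n(n)=\frac{(n+1)(2n+1)(22n^2+17n+6)}6,\\ A_n(n+1)=\frac{n(2n+1)(22n^2+27n+11)}6.\end{gathered}\tag{3.6}$$
The *shell* $n\ge1$ consists of the modes with $p_1=0$ and $\max|p_c|=n$. Its cardinality is of order $n^3$, and on it $E(n)\le\Omega\le m^2+5E(n)$.

We call a mode *inner* if its components lie in $\{0,\pm1\}$, and *outer* otherwise.

- For $p_1=0$ there are $1,20,30$ inner modes with $\Omega=m^2,\ m^2+2,\ m^2+4$ respectively.
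- For $p_1=1$ there are $5,30,10$ inner modes with $\Omega=m^2+2,\ m^2+4,\ m^2+6$.

Thus $u_c$, $T_*$ and $y_*$ are the inner parts of $B$, $T(0)$ and $y$.

We shall also use
$$B_1:=\langle(1-r)f(0)\rangle=\sum\nolimits'\frac1{\Omega(\Omega+1)}\ge\kappa B,\qquad y=B_1+\langle rM\rangle.\tag{3.7}$$
For $m\le1$ the inner modes alone give $B_1\ge19/6$.

## 4. The Renormalization Flow

This section proves Theorem 3. We fix a solution $E$, on which constants may depend. By (3.1) and (3.5),
$$z(k)\,U(E(k))=Y(E(k))+\rho(k),\qquad|\rho(k)|\le\frac1{4z(k)}.\tag{4.1}$$
The function $U$ is strictly decreasing with limit $u-B\ge-\infty$, and $Y$ is nondecreasing.

### 4.1 Positivity

We first show that $U>0$. Otherwise $U(\mu)\le-\epsilon<0$ for large $\mu$, and (4.1) shows that $z$ and $Y$ are bounded above. Since $z$ is bounded, (3.3) with $k=\lceil\alpha^{-1/2}\rceil$ gives $M\ge1/(K\alpha)$ for $\alpha\le1$. Then $Y(\mu)\to\infty$, a contradiction.

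Hence $B\le u$ and $Y\ge U(1)>0$. The shells $k/2<n\le k$ contribute at least
$$K^{-1}k^4\,(m^2+5E(k))^{-2}\tag{4.2}$$
to the convergent sum $B$, so $z(k)\to\infty$.

Define $Z=Y/U$ and $g=U/Y^2=1/(ZY)$. Then $Z$ increases from $Z(1)=1$, and $g$ decreases. By (4.1), $z(k)/Z(E(k))\to1$. So $Z\to\infty$, $g\to0$, and for large $k$
$$\big|\log\big(z(k)/Z(E(k))\big)\big|\le g(E(k)).\tag{4.3}$$

### 4.2 Slow variation

Let $D=\mu\,d/d\mu$ and $\chi(t)=1-(1+t)e^{-t}$. Then
$$-DU=\sum\nolimits'\frac\mu{\Omega(\Omega+\mu)^2}=\frac{\langle\chi(\alpha\mu)f(0)\rangle}\mu,\qquad DY=\langle\alpha\mu sM\rangle.\tag{4.4}$$
The function $\mu U=\mu(u-B)+\sum'\mu/(\Omega(\Omega+\mu))$ is increasing. For $E(k)\le\mu\le E(k+1)$ we therefore have, with $K$ absolute,
$$\begin{gathered}\mu U(\mu)\ge k^2\,(U(1)+\rho(k)),\\ -\mu DU\le m^{-2}+K\sum_{n=1}^k\frac n{z(n)}+KE(k+1)^2\sum_{n>k}\frac1{n^3z(n)^3}.\end{gathered}\tag{4.5}$$
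By (4.3), $z(n)\ge z(k+1)/2$ for $n>k$ when $k$ is large. The last right-hand side is thus $o(k^2)$, and $D\log U\to0$.

Since $z\to\infty$, we have $\alpha M\le2\alpha\|w\|_1^2\to0$ as $\alpha\to0$, so $DY\to0$. We conclude that $D\log Z\to0$ and $Z(\mu)=\mu^{o(1)}$.

### 4.3 Flow equations and asymptotic freedom

The function
$$\varepsilon(\mu)=\mu^{-1/8}+\sup_{\nu\ge\sqrt\mu}\,(D\log Z+g)(\nu)$$
decreases to zero. For small $\alpha$ put $a=\alpha Z(1/\alpha)=\alpha^{1-o(1)}$ and $\varepsilon=\varepsilon(1/\alpha)$. We compare $w$ with $\tilde w(k)=e^{-ak^2}$.

If $E(k)\ge\alpha^{-1/2}$, the numbers $x=\alpha E(k)$ and $\tilde x=ak^2$ satisfy $|\log(x/\tilde x)|\le\varepsilon(1+|\log x|)$, by (4.3) and the definition of $\varepsilon$. Hence $|\log(x/\tilde x)|\le2\varepsilon(1+|\log\tilde x|)$, and $|e^{-x}-e^{-\tilde x}|\le K\varepsilon/(1+\tilde x)$. There are only $O(\alpha^{-1/4})$ other values of $k$. Therefore $\|w-\tilde w\|_1\le K\varepsilon a^{-1/2}$.

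Poisson summation on the lattice $\{\sum q_i=k\}$, of covolume $\sqrt5$, gives
$$\tilde f(k)=b\,a^{-2}e^{-ak^2/5}\big(1+O(e^{-1/(Ka)})\big),\qquad b=\pi^2/\sqrt5 .$$
By (3.4),
$$f(0)=\frac b{a^2}(1+O(\varepsilon)),\qquad M=\frac b{5a}(1+O(\varepsilon)).$$

Insert this in (4.4), and put $\varepsilon'=\varepsilon(\sqrt\mu)$. The region $\alpha>\mu^{-1/2}$ contributes $O(\mu^{-1/2})$, which is negligible because $Z=\mu^{o(1)}$. In the remaining region
$$|\log(Z(1/\alpha)/Z(\mu))|\le\varepsilon'|\log\alpha\mu| .$$
The resulting error is integrable against $\chi(t)t^{-2}dt$ and $e^{-t}dt$, where $t=\alpha\mu$. Both measures have mass one. We obtain $-DU=bZ^{-2}(1+O(\varepsilon'))$ and $DY=\frac b5Z^{-1}(1+O(\varepsilon'))$, that is,
$$D\log U=-bg\,(1+O(\varepsilon')),\qquad D\log Y=\tfrac b5\,g\,(1+O(\varepsilon')).\tag{4.6}$$

It follows that $D(1/g)\to7b/5$, so $g\sim5/(7b\log\mu)$. Then (4.6) gives $\varepsilon'=O(1/\log\mu)$, whence $D\log(UY^5)=O((\log\mu)^{-2})$. So $UY^5$ has a finite positive limit, and $Z^7=1/(g^6UY^5)$ is asymptotic to a multiple of $(\log\mu)^6$. Since $\log E(k)\sim2\log k$, this proves the asymptotics of $E$.

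Next, $U=1/(gZ^2)\to0$. This is the sum rule $B=u$.

Finally, (3.5) gives
$$H_k'(\mu)=U+DU-k^2\mu^{-1}DY+\langle\alpha sR(k)\rangle.\tag{4.7}$$
At $\mu=E(k)$ the last three terms are $O(Z^{-2})=O(gU)$. Hence $\lambda(k)/z(k)^2\sim g(E(k))/2\sim5/(28b\log k)$. □

The exponent $6/7$ is the one predicted by the one-loop flow. The beta function printed in [1] has 38 in place of 28. Its wave-function term agrees with (4.6), while its bubble term is half of the one implied by (2.2).

## 5. Existence and Unicity

In Sections 5.1 and 5.2 we assume one of the following:

- **(i)** $m\le1$ and $u>u_c$;
- **(ii)** $u\ge24/\kappa^2$.

Let $\mathcal K$ be the set of even $E:\mathbb Z\to[0,\infty]$ with $E(0)=0$, $E(1)=1$ and
$$E(k+1)\ge E(k)+k+\tfrac12\qquad(k\ge1).$$
It is compact for pointwise convergence, and its elements satisfy $E(k)\ge(k^2+1)/2$ for $k\ge1$. Let $\mathcal K_N$ be the subset on which $E(k)=\infty$ for $|k|>N$.

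### 5.1 Saturated propagators

We call $E\in\mathcal K$ *saturated* if, for some $n\ge1$, it is finite exactly on $[-n,n]$ and $Q(n)=0$. This is equation (2.3) at $k=n$ with infinite bare coupling. Saturated propagators will be the only obstruction to removing the cutoff.

**Lemma 2.** *Every saturated $E$ has $B<u$.*

**Proof.** If $n=1$, then $B=u_c$. This is less than $u$ in case (i), and also in case (ii) since $u_c\le m^{-4}+7<24/\kappa^2$.

Let $n\ge2$. In case (ii), (3.7) and the Cauchy–Schwarz inequality give
$$n^2\kappa B\le n^2y<T(0)\le\sqrt{A_n(0)B}.$$
Since $A_n(0)/n^4\le381/16<24$, we get $B<24/\kappa^2$.

In case (i) we show that $Q(n)>0$, so that no saturated $E$ has $n\ge2$. Put $\eta=E(n)$ and $s=e^{-\alpha\eta}$.

*The case $n=2$.* Here $Q(2)=\langle sf(2)-4rf(1)+3f(0)\rangle$, and $f$ is the fivefold convolution of $(s,r,1,r,s)$. The integrand equals
$$\begin{aligned}&3+40r^2-30r^4-40r^6+(110r^2-180r^4)s+(65+180r^2-245r^4)s^2\\&\quad+30r^2s^3+(120-60r^2)s^4+10s^6 .\end{aligned}$$
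The terms containing $s$ sum to at least $-70r^4s+90r^4s^4$. For $v\ge0$ we have $\frac{70}{1+v}-\frac{90}{1+4v}\le20$, because $80v^2-90v+40>0$. Taking $v=\eta/(m^2+4)$ gives
$$(m^2+4)\,Q(2)\ge\psi(m^2)-50,\qquad\psi(x)=\frac{3(x+4)}x+\frac{160(x+4)}{(x+2)(x+6)}.\tag{5.1}$$
The function $\psi$ is decreasing and $\psi(1)>53$, so $Q(2)>0$.

*A bound for $n\ge3$.* Put $X=m^2+\eta$. By (3.1), (3.7) and $(r-s)M\ge0$,
$$Q(n)\ge\sum\nolimits'h(\Omega)-\frac{n^2(n^2-1)}{6X},\qquad h(\Omega)=\frac{n^2}{\Omega(\Omega+1)}-\frac\eta{\Omega(\Omega+\eta)}.$$
We can write
$$h=\frac{n^2-1-\Omega}{\Omega(\Omega+1)}+\frac1{\Omega+\eta},$$
and the first term decreases on $(0,5]$. The inner modes therefore contribute at least
$$\frac{19}6n^2-\frac{41}3+\frac{51}{X+4}.$$
If $\eta\le n^2$, then $h\ge0$ on all modes. As $X\ge n^2/2$, this gives $Q(n)>0$. Assume from now on that $\eta>n^2$.

A mode with $j$ components equal to $\pm n$ has $\Omega\ge j\eta$. With $\theta=1/(j+1)$, the Cauchy–Schwarz inequality gives
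$$h(\Omega)\ge\frac{n^2-\theta}\Omega-\frac{n^2}{\Omega+1}\ge-\big(n-\sqrt{n^2-\theta}\big)^2\ge-\frac{\theta^2}{4n^2-3}.\tag{5.2}$$

*The case $n\ge4$.* There are $A_{n-1}(0)-51$ outer modes with $j=0$, and all the others have $\theta\le1/2$. Hence, by (3.6),
$$\begin{aligned}Q(n)&\ge3n^2-\frac{27}2-\frac{\frac34A_{n-1}(0)+\frac14A_n(0)-51}{4n^2-3}\\&=\frac{29n^4+115n^3-941n^2+35n+1086}{12(4n^2-3)}.\end{aligned}$$
The numerator equals 954 at $n=4$. It is positive for $n\ge5$ because $29n^2+115n>941$.

*The case $n=3$.* There are 330 outer modes with $j=0$, 520 with $j=1$, and 550 with $j\ge2$. For these three groups the square in (5.2) is at most $0.02944$, $0.00715$ and $0.00315$. For $j\ge1$ we also have $h\ge-1/(j(j+1)\eta)$. Therefore
$$Q(3)\ge\frac{89}6-9.72+\Big(\frac{51}{X+4}-\frac{12}X\Big)-\min\Big(5.46,\frac{352}\eta\Big).$$
The bracket is positive and decreasing for $X\ge9$. If $X\le80$ it exceeds $0.45$, and $Q(3)>0.1$. If $X>80$ then $\eta>79$, and $Q(3)>0.6$. □

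### 5.2 Existence

**Lemma 3.** *Let $E\in\mathcal K_N$, and let $u_0>0$ satisfy $u_0+B\ge u$. For $1\le k\le N$ the function*
$$\Phi_k(\mu)=u_0(\mu-k^2)-T(k,\mu)+T(0)-k^2y$$
*has a unique zero $\hat E(k)\ge1$. These zeros define an element $\hat E$ of $\mathcal K_N$.*

**Proof.** Each $\Phi_k$ increases strictly to $+\infty$, and $\Phi_1(1)=0$. Suppose that $\Phi_k(\mu)=0$ with $\mu\ge(k^2+1)/2$, and put $\mu'=\mu+k+\frac12$. By induction it suffices to show that $\Phi_{k+1}(\mu')\le0$.

We use (3.2), the bound $f(k)\le f(0)$, and $1-r^{k+1/2}\le(k+\frac12)(1-r)$. They give
$$T(k,\mu)-T(k+1,\mu')\le(2k+1)\Big[\tfrac12B_1+\langle rM\rangle+\frac{k(k+1)}{3\mu'}\Big].$$
The last term in the bracket is at most $2/3$. By (3.7),
$$\Phi_k(\mu)-\Phi_{k+1}(\mu')\ge(k+\tfrac12)\big(u_0+B_1-\tfrac43\big).$$
This is positive, since $B_1\ge19/6$ in case (i) and $u_0+B_1\ge\kappa u\ge24$ in case (ii). □

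*Finite cutoff.* Let $N\ge2$. The coordinates $x_k=(E(k)-(k^2-1)/2)^{-1}$ identify $\mathcal K_N$ with the simplex $1\ge x_2\ge\dots\ge x_N\ge0$. For $\epsilon>0$, apply Lemma 3 with $u_0=\max(u-B,\epsilon)$. The map $E\mapsto\hat E$ is continuous, so Brouwer's theorem provides a fixed point $E^\epsilon$. It is finite on $[-N,N]$.

Suppose that $u-B\le\epsilon$ at these fixed points along a sequence $\epsilon\to0$. A subsequence converges to some $E\in\mathcal K_N$ with $B\ge u$. At the last index $n$ where $E$ is finite,
$$Q(n)=\lim\epsilon\,(E^\epsilon(n)-n^2)=0 .$$
So $E$ is saturated, contrary to Lemma 2.

Hence some fixed point $E_N$ has $u_0=u-B>0$. It solves (2.3) with $\lambda_0>0$, and $Z_0>0$ because $y>0$.

*Removal of the cutoff.* A subsequence of $(E_N)$ converges to some $E\in\mathcal K$. By Fatou's lemma $B\le u$ for $E$. By the continuity established in Section 3.2, $H_k(E(k);E)=0$ whenever $E(k)$ is finite.

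Suppose that $E$ is finite exactly on some $[-n,n]$. The function $H_{n+1}(\cdot\,;E_N)$ is increasing, and its zero tends to infinity. Hence $H_{n+1}(\mu;E)\le0$ for all $\mu\ge1$. By (2.5) this forces $B\ge u$, so $B=u$. Then $H_n(E(n);E)=0$ says that $Q(n)=0$, which again contradicts Lemma 2.

Thus $E$ is finite everywhere and is a solution. This proves the existence statements in Theorems 1(a) and 2(a). □

### 5.3 Unicity

We prove Theorem 2(c). All constants in this subsection are absolute. We assume that $\gamma=\kappa u$ is large and that $E$ is a solution. The sum rule gives
$$Y\ge U(1)=B_1\ge\gamma,\qquad\gamma\ge\kappa m^{-4}\ge m^{-2}-1 .$$

*A priori estimates.* If $z(k)\ge1/2$, then $z(k+1)\ge1/8$ by monotonicity of $E$. Equation (4.1) and $Z\ge1$ then give $z(k+1)\ge1/2$. By induction,
$$z(k)\ge\tfrac12,\qquad z(k)=Z(E(k))(1+O(1/\gamma))\qquad(k\ge1).$$
For $\mu\ge E(2)$, (4.5) now yields $-D\log U\le\frac14+K/\gamma$. Also $DY\le K$ by (3.3). Hence $0\le D\log Z\le7/27$ for $\mu\ge E(2)$.

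Since $E(k)/Z(E(k))$ is comparable to $k^2$, it follows that
$$E(j)\ge K^{-1}E(k)\,\varphi(j/k)\quad(j,k\ge2),\qquad\varphi(x)=\min(x^2,x^{27/10}).\tag{5.3}$$
Moreover (4.7) gives, for $k\ge2$,
$$E(k)\,H_k'(E(k))\ge\tfrac{20}{27}k^2(\gamma-\tfrac12)-Kk^2\ge\tfrac12\gamma k^2.\tag{5.4}$$

*Comparison of two solutions.* Let $\tilde E$ be a second solution. Put
$$d(j)=\frac{|E(j)-\tilde E(j)|}{\max(E(j),\tilde E(j))},\qquad d_*=\sup_{j\ge2}j^{-3/2}d(j)\le1 .$$
Fix $k\ge2$. By symmetry we may assume $\mu:=\tilde E(k)\le E(k)$. Put $t=\alpha\mu$ and $\ell=k\max(t^{-1/2},t^{-10/27})$.

By (5.3),
$$|w(j)-\tilde w(j)|\le Kd_*j^{3/2}e^{-\varphi(j/\ell)/K}\qquad(j\ge2),$$
and the difference vanishes for $|j|\le1$. Also $W\le K(1+\ell)$. The three differences in (3.4) are therefore bounded by $Kd_*$ times $\ell^{11/2}$, $\ell^{7/2}$ and $k^4\ell^{3/2}$ respectively.

In (3.5) the coefficient of $f(0)$ is $(s-1+t)-k^2(r-1+\alpha)$, up to sign. Its modulus is at most $\min(t,t^2)$, because $(e^{-x}-1+x)/x$ increases and $k^2\le2\mu$. Hence
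$$\begin{aligned}|H_k(\mu;E)-H_k(\mu;\tilde E)|&\le\frac{Kd_*}\mu\int_0^\infty\!\Big[\min(t,t^2)\ell^{11/2}+k^2\min(1,t)\ell^{7/2}+k^4e^{-t}\ell^{3/2}\Big]dt\\&\le Kd_*k^{7/2}.\end{aligned}$$
The integral converges, since the integrand is $O(t^{-3/4})$ at zero and $O(t^{-28/27})$ at infinity.

On the other hand $H_k(\mu;\tilde E)=0$, and $H_k(\cdot\,;E)$ is concave and vanishes at $E(k)$. By (5.4), the left side is at least $\frac12\gamma k^2d(k)$. So $d_*\le Kd_*/\gamma$, and $d_*=0$ for large $\gamma$.

Finally $\lambda_c<m^4/2\le\kappa/K$ for small $m$, which gives the last assertion of Theorem 2(c). □

## 6. The Maximal Coupling

### 6.1 Non-existence

The outer modes contribute positively to the sum rule, so every solution has $u>u_c$. This completes the proof of Theorem 1(a). With a cutoff, the same obstruction follows directly from $u=u_0+B$, for any positive propagator and any $\lambda_0>0$, without a monotonicity assumption.

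It remains to prove the second bound in Theorem 2(b). For $m^2\le10$ we have $\lambda<m^4/2\le61\kappa^2$.

Let $m^2>10$, and let $k\ge2$ be the first integer with $t:=E(k)/m^2>1/10$. Put $\xi=k^2/m^2$. Using $u=B$, the equation at $k$ becomes
$$J:=\langle(1-w(k))f(k)\rangle=k^2\langle(1-r)f(1)\rangle+\langle R(k)\rangle\le k^2u+\frac{k^2(k^2-1)}{4m^2}.\tag{6.1}$$
We bound $J$ from below in two ways.

First,
$$J=\sum_q\frac{E(k)}{X_q(X_q+E(k))},\qquad X_q=m^2+\sum_iE(q_i),$$
where $q\in\mathbb Z^5$ and $\sum q_i=k$. If $t\le1/3$, we keep the terms with $|q_i|\le k$. By (3.6),
$$m^2J\ge A_k(k)\frac t{(1+5t)(1+6t)}\ge\frac{22}3k^4\cdot\frac1{24}.$$
If $t>1/3$, we keep those with $|q_i|\le k-1$, for which $X_q\le\frac32m^2$. Then
$$m^2J\ge\frac4{33}A_{k-1}(k)\ge\frac{10}{33}k^2(k^2-1).$$
In both cases (6.1) gives $u\ge\xi/26$.

Second, (3.1) at $2k$ and $f(2k)\ge0$ give $k^2M\le\frac14f(0)+k^4$. Then (3.1) at $k$ gives $f(k)\ge\frac34f(0)-\frac76k^4$. Hence
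$$J\ge\big\langle(1-e^{-\alpha m^2/10})f(k)\big\rangle\ge\frac3{44}m^2u-\frac{7k^4}{66m^2}.$$
If $\xi\le1/22$, this and (6.1) imply $u\le16\xi^2$.

Together the two bounds force $\xi\ge1/416$, and so $u\ge1/10816$. Therefore $\lambda\le5408<7000\kappa^2$. □

### 6.2 Approach to the critical coupling

Fix $m>0$, and consider solutions with $\delta=u-u_c\to0$. By the sum rule, $\delta$ is the outer part of $B$. Hence (4.2) shows that $\zeta:=\inf_{k\ge2}z(k)\to\infty$.

Since $Y\ge\kappa u_c$, (4.1) gives $z(k)/Z(E(k))\to1$ uniformly in $k\ge2$. As $Z$ increases, $4\zeta\le E(2)\le8\zeta$ for small $\delta$.

Let $E_*$ be the unique element of $\mathcal K_1$, and put $\ell=(\alpha\zeta)^{-1/2}$. Then
$$\|w-w_*\|_1\le K\min(\ell,\ell^8),\qquad\|w-w_*\|_\infty\le e^{-4\alpha\zeta},\qquad W\le K(1+\ell).$$
For fixed $k$ and $\mu\ge1$, (3.4) and (3.5) give
$$H_k(\mu;E)-H_k(\mu;E_*)=O\big(\mu^2\zeta^{-3}+\mu\zeta^{-2}+\zeta^{-1}\big).$$
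We evaluate $H_k(\mu;E_*)$ by (2.5). For $\mu$ comparable to $\zeta$ we obtain
$$H_k(\mu;E)=\delta\mu+T_*-y_*k^2+o(1).\tag{6.2}$$
Taking $k=2$ and $\mu=E(2)$ gives
$$\delta E(2)\longrightarrow4y_*-T_*=\frac{\psi(m^2)-30}{m^2+4},\tag{6.3}$$
with $\psi$ as in (5.1).

For $m\le1$ this limit is positive, so $\zeta$ is comparable to $1/\delta$. Then (6.2) applies at $\mu=\tau/\delta$ for every fixed $\tau>0$. By the sum rule $H_k'=\langle\alpha sf(k)\rangle>0$, so the zero of $H_k$ satisfies $\delta E(k)\to y_*k^2-T_*$. This proves Theorem 1(b). □

Some restriction on the mass is necessary in Theorem 1. Indeed $\psi(4)<30$, so for $m\ge2$ the limit in (6.3) would be negative. For these masses there is no solution with $\lambda$ close to $\lambda_c$.

## 7. Conclusion

The melonic equation of the rank six Abelian model can be solved beyond the perturbative regime, but only up to a finite renormalized coupling. For $m\le1$ that coupling is a rational function of $m^2$, and on approaching it the propagator collapses onto finitely many modes. This establishes a singularity at large coupling, as anticipated in [1]. It is an endpoint of the set of solutions, and we do not claim that a second phase lies beyond it. The range of couplings stays bounded as $m\to\infty$, where the spacing of the momentum lattice becomes negligible.

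Three questions remain open here. We have not determined the exact threshold for $m>1$. We have proved unicity only in the range of Theorem 2(c), although Theorem 1(b) and Theorem 3 hold for every solution. Finally, all our results concern the melonic sector, and we have not studied how non-melonic graphs shift the threshold.
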